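\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{definit}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}^*}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\hb}{\hat\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact rate of the Smooth-Lasso on sparse and smooth vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression with $n$ observations, $p$ covariates and noise
variance $\sigma^2$. The regression vector has at most $s$ non-zero entries, and
its successive differences have Euclidean norm at most $R$. Hebiri and van de
Geer proved a Sparsity Inequality for $\ell_1+\ell_2$-penalized estimators whose
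$\ell_1$ term dominates the noise. We prove an inequality that contains theirs
and stays informative far below that level. With it we determine, up to
constants, the worst-case error of the best tuned Smooth-Lasso whenever this
error is below the noise variance. The design is either deterministic and well
conditioned, or Gaussian with $p\gg n$ and $s\gg n$ allowed. In the main regime
the rate is
\[
\Big(\frac{Rs\sigma^2}{n}\Big)^{2/3}\Big(\frac ps\Big)^{1/6}
+\sigma^{6/5}\Big(\frac{R^2sp}{n^2}\Big)^{2/5}.
\]
The lower bound holds for all tuning parameters at once, so it covers cross
validation. The minimax rate in this regime is $(Rs\sigma^2\log(ep/s)/n)^{2/3}$.
Thus the Smooth-Lasso is not minimax. We show that another quadratic penalty is,
and so is the Fused-Lasso.
\end{abstract}

\section{Introduction}

Consider the regression model
\[
Y=X\beta^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),
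\]
where $X$ is an $n\times p$ matrix. For $a\in\mathbb R^n$ let
$\|a\|_n^2=n^{-1}\sum_ia_i^2$, with inner product $\ip\cdot\cdot_n$. We write
$|\cdot|_q$ for the $\ell_q$ norm, $\A$ for the support of $\beta^*$, and
$\nu=\sigma/\sqrt n$. Given a matrix $J$ and $\lambda,\mu\ge0$, Hebiri and van
de Geer \cite{HvdG} studied
\begin{equation}\label{eq:est}
\hb\in\argmin_{\beta\in\mathbb R^p}
\big\{\|Y-X\beta\|_n^2+2\lambda|\beta|_1+\mu|J\beta|_2^2\big\}.
\end{equation}
(Their $\lambda_n$ is our $2\lambda$.) The identity matrix gives the Elastic-Net
\cite{ZH}, and the matrix of successive differences gives the Smooth-Lasso
(S-Lasso). Let $\tJ=J'J$. Their main result, \cite[Theorem~1]{HvdG}, takes
$\lambda=2\sqrt2\,\nu\sqrt{\log(p/\eta)}$ and bounds the prediction error, with
probability $1-\eta$, by
\begin{equation}\label{eq:old}
\Gamma=\phi^{-1}\big(4\lambda\sqrt{|\A|}+2\mu|\tJ\beta^*|_2\big)^2 ,
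\end{equation}
where $\phi$ is a restricted eigenvalue. In this bound the quadratic penalty can
repair a small eigenvalue, but it does not reduce the variance. Yet the
simulations of \cite{HvdG} show the S-Lasso recovering smooth vectors with more
than $n$ non-zero entries.

We find how much the S-Lasso really gains from smoothness. We prove
\begin{itemize}
\item a Sparsity Inequality for arbitrary $X$ and $J$, in which the two
penalties share the task of absorbing the noise (Theorem~\ref{th:SI});
\item matching upper and lower bounds for the S-Lasso over sparse and smooth
vectors (Theorem~\ref{th:rate});
\item the minimax rate over the same vectors, with two convex estimators that
attain it (Theorem~\ref{th:minimax}).
\end{itemize}

The closest later work is that of Li et al.\ \cite{Li} and of Tran, Wei and
Donnat \cite{TWD}, who combine a quadratic graph penalty with total variation.
There too the quadratic term only raises an eigenvalue, while the $\ell_1$-type
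terms absorb all the noise. For the Lasso alone, the rate $s\nu^2\log(ep/s)$ is
proved in \cite{BLT}, and two-sided bounds are given in \cite{Bellec,LS}. For
the quadratic penalty alone, optimality over Sobolev classes and suboptimality
over total variation classes are shown in \cite{SWT}. We know of no earlier
determination of the rate of the S-Lasso.

Several of our tools are borrowed. Sharp oracle inequalities are derived from
the optimality conditions in \cite{KLT,DHL}; we use that argument at a random
point. Our lower bound tests the optimality conditions against chosen vectors,
as in Bellec's noise barrier \cite{Bellec}. Testing an equation against a
monotone function of its solution is classical for elliptic equations \cite{BS}.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:results} states
and discusses the results, and Section~\ref{sec:concl} lists what is left open.
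The proofs are collected in Section~\ref{sec:proofs}.

\section{The S-Lasso procedure and the parameter class}\label{sec:setting}

Let $(D\beta)_j=\beta_{j+1}-\beta_j$ for $1\le j<p$, and let $L=D'D$. The
S-Lasso is \eqref{eq:est} with $J=D$. The value $\lambda=\infty$ stands for
$\hb=0$.

\begin{definit}
For an integer $1\le s\le p/2$ and $R>0$, let $\Theta(s,R)$ be the set of
$\beta\in\mathbb R^p$ with at most $s$ non-zero entries and $|D\beta|_2\le R$.
\end{definit}

Put $\Psi=X'X/n$, $V=X'\varepsilon/n$, $\Delta=\hb-\beta^*$ and
\[
\|d\|_K^2=\|Xd\|_n^2+\mu|Jd|_2^2,\qquad
\mathcal L=\|X\Delta\|_n^2+|\Delta|_2^2 .
\]
The first quantity is the quadratic form of the extended Gram matrix
$K=\Psi+\mu\tJ$. The second adds the prediction and estimation errors. The
optimality conditions for \eqref{eq:est} are
\begin{equation}\label{eq:kkt}
V-\Psi\Delta=\mu\tJ\hb+\lambda\hat z,\qquad \hat z\in\partial|\hb|_1 .
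\end{equation}

Theorem~\ref{th:SI} holds for every design. For the exact rates we fix
$\kappa\ge1$ and use either of the following.
\begin{description}
\item[Assumption F:] {\it $X$ is deterministic, and the eigenvalues of
$\Sigma:=\Psi$ lie in $[1/\kappa,\kappa]$.}
\item[Assumption G:] {\it The rows of $X$ are i.i.d.\ $\mathcal N(0,\Sigma)$,
independent of $\varepsilon$, and the eigenvalues of $\Sigma$ lie in
$[1/\kappa,\kappa]$.}
\end{description}
Assumption G imposes no relation between $n$, $s$ and $p$. The positive
constants $c,C,C_0,\dots$ depend only on $\kappa$ and, in upper bounds, on the
confidence parameter $\eta\in(0,1)$. The values of $c$ and $C$ may change from
line to line.

\section{Theoretical results}\label{sec:results}

\subsection{A Sparsity Inequality below the noise level}

For $\tau\ge0$, let $B_\tau\in[0,\infty]$ be the smallest constant such that
\[
2\lambda|d_{\A}|_1-\tau\lambda|d|_1-\mu\ip{J\beta^*}{Jd}\le B_\tau\|d\|_K
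\qquad\text{for all }d\in\mathbb R^p .
\]
It measures the bias. The variance is measured by a minimizer $h$ of
\begin{equation}\label{eq:h}
b\mapsto\mu|Jb|_2^2+2(1-\tau)\lambda|b|_1-2\ip Vb ,
\end{equation}
which is the part of the noise that passes through both penalties.

\begin{thm}\label{th:SI}
Let $X$ and $J$ be arbitrary, $\lambda,\mu>0$ and $0\le\tau'\le\tau\le1/2$.
\begin{enumerate}
\item[(i)] If $h$ minimizes \eqref{eq:h} and $\delta=\Delta-h$, then
\[
\|X\Delta\|_n^2+\mu|J\delta|_2^2+2(\tau-\tau')\lambda|\delta|_1
\le B_{\tau'}^2+\|Xh\|_n^2+4\tau\lambda|h|_1 .
\]
\item[(ii)] Let $g$ be any vector with $|V-\mu\tJ g|_\infty\le\lambda/4$. Then
\eqref{eq:h} has a minimizer, and every minimizer satisfies
$|Jh|_2\le|Jg|_2$ and $\lambda|h|_1\le\mu|Jg|_2^2$. If in addition
$\tJ_{jj}\ge\sum_{k\ne j}|\tJ_{jk}|$ for all $j$, then
\[
|h|_2\le3|g|_2 .
\]
\end{enumerate}
\end{thm}

The last condition holds for the Elastic-Net, the S-Lasso, and every weighted or
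signed graph Laplacian. So $\lambda$ need not dominate $V$. It is enough that it
dominate $V-\mu\tJ g$ for some $g$ of small Euclidean norm.

The case $h=0$ is routine, and already contains the main theorem of \cite{HvdG}.
That theorem uses the following hypothesis.
\begin{description}
\item[Assumption B:] {\it A set $\mathcal B$ contains the supports of $\beta^*$
and $\tJ\beta^*$, and $\|d\|_K^2\ge\phi|d_{\mathcal B}|_2^2$ whenever
$|d_{\mathcal B^c}|_1\le(4\sqrt{|\A|}+2\mu|\tJ\beta^*|_2/\lambda)|d_{\mathcal B}|_2$.}
\end{description}

\begin{cor}\label{cor:old}
Let $X$ be deterministic with $\max_j\Psi_{jj}\le1$, and let
$\lambda=2\sqrt2\,\nu\sqrt{\log(p/\eta)}$. With probability at least $1-\eta$
the following hold.
\begin{enumerate}
\item[(i)] Under Assumption B, $\|\Delta\|_K^2\le\Gamma/4$ and
$|\Delta|_1\le\Gamma/(8\lambda)$.
\item[(ii)] If $\|d\|_K^2\ge\phi|d_{\A}|_2^2$ whenever
$|d_{(\A)^c}|_1\le3|d_{\A}|_1$, then
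$\|\Delta\|_K\le\frac32\lambda\sqrt{|\A|/\phi}+\sqrt\mu\,|J\beta^*|_2$.
\end{enumerate}
\end{cor}

In place of (i), \cite{HvdG} has $\Gamma$ and $\Gamma/\lambda$. Part (ii) needs
no sparsity of $\tJ$, and its cone does not grow with $\mu$.

The real gain comes from $h\ne0$, because no choice of $\mu$ makes $\Gamma$
small. Indeed, suppose $\beta^*\neq0$ and
$\|X\beta^*\|_n^2\le\kappa|\beta^*|_2^2$. Assumption B with $d=\beta^*$ gives
$\phi\le\kappa+\mu|\tJ\beta^*|_2/|\beta^*|_2$. According to which of these two
terms is larger, we get
\begin{equation}\label{eq:floor}
\Gamma\ge\min\big\{8\lambda^2|\A|/\kappa,\ 2\kappa|\beta^*|_2^2\big\}.
\end{equation}
Up to constants, \eqref{eq:old} then never beats both the Lasso rate and the
error of the zero estimator. In particular, the faster rate announced in the
example of \cite[Section~3.1.3]{HvdG} does not follow from \eqref{eq:old}.

\subsection{The rate of the Smooth-Lasso}

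Define
\[
\rho=\min\Big\{1,\frac{R^2}{s\nu^2}\Big\},\qquad
q=\Big(\frac{p\rho^2}{s}\Big)^{1/6}+\Big(\frac{p^2\rho^2}{sn}\Big)^{1/5},\qquad
x=\log(1+q),
\]
and
\[
T=\min\{s^2R^2,\ s\nu^2x\}.
\]

\begin{thm}\label{th:rate}
Let $J=D$, and let Assumption F or G hold.
\begin{enumerate}
\item[(i)] If $T\le c\sigma^2$, there is a deterministic pair $(\lambda,\mu)$
such that, for every $\beta^*\in\Theta(s,R)$,
\[
\mathbb P(\mathcal L\le CT)\ge1-\eta .
\]
When $\rho<1$ and $T<s^2R^2$, one can take $\lambda=C_0\nu\sqrt x$ and
$\mu=x/\rho$.
\item[(ii)] For all $n,p,s,R,\sigma$, there are $\beta^*\in\Theta(s,R)$ and an
event of probability at least $c$ on which every solution of \eqref{eq:est}, for
every $\lambda\ge0$ and $\mu\ge0$, satisfies
\[
\mathcal L\ge c\min\{T,\sigma^2\}.
\]
The same bound holds for $\|X\Delta\|_n^2$ alone under F, and also under G if
$n\ge C\log\log(4p)$.
\end{enumerate}
\end{thm}

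Part (ii) covers every data-driven tuning, and even a tuning that uses
$\beta^*$. Under F the restriction in (i) can be dropped, since least squares
has a loss of order $p\nu^2\le\sigma^2$.

\subsubsection*{Discussion of the rate}

When $q\le1$ we have
\[
s\nu^2x\asymp(Rs\nu^2)^{2/3}(p/s)^{1/6}+\sigma^{6/5}(R^2sp/n^2)^{2/5},
\]
and the first term dominates if $p\le n$. As $q\to0$, $T$ falls below
$s\nu^2$ by an unbounded factor, in contrast with \eqref{eq:floor}. The tuning
parameter $\lambda$ is then much smaller than the standard deviation of a single
$V_j$.

Informally, the exponent $1/6$ arises as follows. Take $\lambda=\nu/\sqrt\ell$.
The $\ell_1$ penalty then removes the noise only at scales larger than $\ell$.
At finer scales the noise leaks into all $p$ coordinates, with amplitude
$\nu\ell^{3/2}/\mu$. The error is therefore about
\[
s\nu^2/\ell+\mu R^2+p\nu^2\ell^3/\mu^2 ,
\]
and we minimize over $\ell$ and $\mu$. The usual basic inequality would charge
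$\mu|Dg|_2^2\approx p\nu^2\ell/\mu$ for the leak, which leads to the exponent
$1/3$. Theorem~\ref{th:SI} charges $|g|_2^2$ instead. The second term of the
rate comes from the correlation between the leak and $\varepsilon$ when $p>n$.

\subsection{The minimax rate}

Let $\Lambda=\log(ep/s)$ and
\[
T_*=\min\big\{s^2R^2,\ s\nu^2\Lambda,\ (Rs\nu^2\Lambda)^{2/3}\big\}.
\]
For an integer $1\le w\le s$, split $\{1,\dots,p\}$ into intervals with lengths
between $w$ and $2w-1$. Let $P$ be the matrix that averages over each interval.
With $\lambda=C_0\nu\sqrt{\Lambda/w}$, consider
\begin{enumerate}
\item[(a)] the estimator \eqref{eq:est} with $J=I-P$ and any $\mu\ge pw/s$;
\item[(b)] the Fused-Lasso \cite{Fused}, with penalty
$2\lambda|\beta|_1+2\lambda(w-1)|D\beta|_1$.
\end{enumerate}
For $w=1$ both are the Lasso.

\begin{thm}\label{th:minimax}
Let Assumption F or G hold.
\begin{enumerate}
\item[(i)] For every estimator $\tilde\beta$ there is $\beta^*\in\Theta(s,R)$
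with $\mathbb P(|\tilde\beta-\beta^*|_2^2\ge cT_*)\ge1/4$.
\item[(ii)] Suppose $T_*\le c\sigma^2$. Take $\lambda=\infty$ if $T_*=s^2R^2$,
and $w=\lceil(s\nu^2\Lambda/R^2)^{1/3}\rceil$ otherwise. Then both (a) and (b)
satisfy $\mathbb P(\mathcal L\le CT_*)\ge1-\eta$ for every
$\beta^*\in\Theta(s,R)$.
\end{enumerate}
\end{thm}

Estimator (a) is a penalized version of the Lasso on averaged covariates
\cite{BRGZ}. For (b), the techniques of \cite{HR,Li} lead to bounds of this type
with $\log p$ in place of $\Lambda$.

\medskip\noindent{\bf Example.}
Take Assumption G, $\sigma=1$, $s\ge n$ and $R=1/s$. Up to a constant factor,
the class contains a smooth bump of width $s$ and unit norm. Here
\[
T\asymp\min\Big\{1,\ \frac sn\log\Big(1+\frac ns\Big[
\Big(\frac{p}{sn^4}\Big)^{1/6}+\Big(\frac{p}{sn^2}\Big)^{2/5}\Big]\Big)\Big\},
\qquad T_*\le\Big(\frac{\Lambda}{n}\Big)^{2/3}.
\]
So the S-Lasso can be tuned to be uniformly consistent if and only if
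$p=o(sn^2)$. For $s=n^2$ and $p=n^3$ its rate is $n^{-2/5}$, although there are
far more non-zero coefficients than observations. For $s=n$ and $p=n^3$ no
tuning is consistent. In both cases (a) and (b) attain $(\log n/n)^{2/3}$.

\section{Conclusion}\label{sec:concl}

The quadratic penalty of the S-Lasso does reduce the variance, and
Theorem~\ref{th:rate} says by how much. The price of not knowing the support is
a power of $p/s$, whereas a logarithm is achievable.

Some questions remain open. For deterministic designs with $p>n$ we have
Theorem~\ref{th:SI} but no matching lower bound. Under G we do not determine the
rate when $T$ exceeds $c\sigma^2$, nor the rate of $|\Delta|_2^2$ alone. Finally,
the tunings in our upper bounds depend on $s$, $R$ and $\sigma$.

\section{Proofs}\label{sec:proofs}

``With high probability'' means with probability at least $1-\eta/10$. Markov's
inequality turns a bound on an expectation into such a statement, at the price
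of a constant.

Under F, $V\sim\mathcal N(0,\nu^2\Sigma)$. Under G, given $\varepsilon$,
$V\sim\mathcal N(0,\|\varepsilon\|_n^2\Sigma/n)$, and
$\|\varepsilon\|_n\le C\sigma$ with high probability. In the upper bounds we may
therefore treat $V$ as a centered Gaussian vector with covariance at most
$C\nu^2I$. In both cases $\E\|Xd\|_n^2\le\kappa|d|_2^2$ for fixed $d$.

We use two elementary facts. If $\xi$ is centered Gaussian with variance at most
$\omega^2$, then
\begin{equation}\label{eq:soft}
\E(|\xi|-a)_+^2\le\omega^2e^{-a^2/(2\omega^2)}\qquad(a\ge0).
\end{equation}
If $f$ is indexed by $m+1$ consecutive integers and vanishes at one of them, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:poinc}
|f|_2\le m|Df|_2 .
\end{equation}
Applied to each run of non-zero entries, this shows that $|\beta|_2\le sR$ on
$\Theta(s,R)$. Hence $\hb=0$ has $\mathcal L\le Cs^2R^2$ with high probability.

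\subsection{Two lemmas}

For a bounded symmetric set $\mathcal S\subset\mathbb R^p$, let
$\gamma(\mathcal S)=\E\sup_{d\in\mathcal S}\ip\xi d$ with
$\xi\sim\mathcal N(0,\Sigma)$.

\begin{lm}\label{lm:design}
Under F or G, for $t\ge0$, with probability at least $1-e^{-t^2}$,
\[
\sup_{d\in\mathcal S}\big|\|Xd\|_n-|\Sigma^{1/2}d|_2\big|
\le Cn^{-1/2}\big(\gamma(\mathcal S)+t\sup_{d\in\mathcal S}|d|_2\big).
\]
In particular, if $N$ is a norm and $\nu\gamma(\{N\le1\})\le C$, then with high
probability
\begin{equation}\label{eq:design}
\big|\|Xd\|_n-|\Sigma^{1/2}d|_2\big|\le CN(d)/\sigma\qquad\text{for all }d .
\end{equation}
\end{lm}

\begin{proof}
Under F the left-hand side is zero. Under G the first claim is the matrix
deviation inequality \cite[Theorem~1.4]{LMPV} for the set
$\Sigma^{1/2}\mathcal S$. The second follows from
$\sup_{\mathcal S}|d|_2\le C\gamma(\mathcal S)$ and homogeneity.
\end{proof}

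The next lemma supplies the vector $g$ of Theorem~\ref{th:SI}.

\begin{lm}\label{lm:split}
Let $Z$ be a centered Gaussian vector with covariance at most $\omega^2I$, and
let $\bar Z$ be the average of its entries. Let $x>0$, $\ell=\max\{1,1/x\}$ and
$\lambda\ge2000\,\omega\sqrt x$. There is a random vector $u$ such that
\[
|Z-\bar Z\mathbf 1-Lu|_\infty\le\lambda/8,\qquad
\E|u|_2^2\le C\omega^2p\ell^3e^{-6x},\qquad
\E|Du|_2^2\le C\omega^2p\ell e^{-6x}.
\]
\end{lm}

\begin{proof}
Let $H_k=(I+4^kL)^{-1}$. Its entries are non-negative and its rows sum to one.
Put
\[
y_0=Z-\bar Z\mathbf 1,\quad M_0=H_0,\qquad
y_k=H_ky_0,\quad M_k=3\cdot4^{k-1}H_{k-1}\quad(k\ge1).
\]
Since $LH_0=I-H_0$ and $LM_kH_k=H_{k-1}-H_k$ for $k\ge1$,
\begin{equation}\label{eq:tele}
\sum_{k=0}^{m}LM_ky_k=y_0-H_my_0=Z-H_mZ .
\end{equation}
This tends to $y_0$ as $m\to\infty$. From $4^kLH_k=I-H_k$ and the spectral
theorem we get the operator norm bounds
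\begin{equation}\label{eq:ops}
\|LM_k\|_{\infty\to\infty}\le6,\quad\|LM_k\|_{2\to2}\le3,\quad
\|M_k\|_{2\to2}\le4^k,\quad\|DM_k\|_{2\to2}\le2^k .
\end{equation}
The non-zero eigenvalues of $L$ are $4\sin^2(\pi i/2p)\ge4i^2/p^2$, $1\le i<p$.
The entries of its normalized cosine eigenvectors are at most $\sqrt{2/p}$ in
absolute value. So for $k\ge1$ each entry of $y_k$ has variance at most
\begin{equation}\label{eq:var}
\frac{2\omega^2}p\sum_{i\ge1}\frac1{1+4^{k+1}i^2/p^2}\le2\omega^22^{-k}.
\end{equation}
The last bound also holds for $k=0$.

Let $a_k=0$ if $2^k<\ell$, and $a_k=\lambda(\ell/2^k)^{1/4}/400$ otherwise. Let
$r_k$ be $y_k$ soft-thresholded at $a_k$, and set $u=\sum_kM_kr_k$. Then
\[
|y_0-Lu|_\infty\le6\sum_ka_k\le\lambda/8 .
\]
By \eqref{eq:soft} and \eqref{eq:var}, $\E|r_k|_2^2\le2p\omega^22^{-k}$ for all
$k$, and
\[
\E|r_k|_2^2\le2p\omega^22^{-k}\exp\big(-6\max\{x,1\}(2^k/\ell)^{1/2}\big)
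\qquad\text{if }2^k\ge\ell .
\]
Indices with $2^k<\ell$ occur only when $x<1$. Hence Minkowski's inequality
gives
\[
(\E|u|_2^2)^{1/2}\le\sum_k4^k(\E|r_k|_2^2)^{1/2}
\le C\omega\sqrt p\,\ell^{3/2}e^{-3x},
\]
which also shows that the series converges almost surely. The same sum with
$2^k$ in place of $4^k$ bounds $Du$.
\end{proof}

\subsection{The Sparsity Inequality}

\begin{proof}[Proof of Theorem~\ref{th:SI}]
(i) Let $\lambda'=(1-\tau)\lambda$. Optimality of $h$ means that
$V=\mu\tJ h+\lambda'z$ with $z\in\partial|h|_1$. Together with \eqref{eq:kkt},
\[
\Psi\Delta+\mu\tJ\delta+\mu\tJ\beta^*+\lambda\big(\hat z-(1-\tau)z\big)=0 .
\]
For $j\in\A$ we have $(\hat z_j-(1-\tau)z_j)\delta_j\ge(\tau-2)|\delta_j|$. For
$j\notin\A$ we have $\delta_j=\hb_j-h_j$. Then $(\hat z_j-z_j)\delta_j\ge0$ by
monotonicity of the subdifferential, so
\[
(\hat z_j-(1-\tau)z_j)\delta_j\ge\tau\hat z_j\delta_j
\ge\tau(|\hb_j|-|h_j|)\ge\tau(|\delta_j|-2|h_j|).
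\]
Taking the inner product with $\delta$ gives
\begin{equation}\label{eq:key}
\ip{X\Delta}{X\delta}_n+\mu|J\delta|_2^2+\tau\lambda|\delta|_1
\le2\lambda|\delta_{\A}|_1-\mu\ip{J\beta^*}{J\delta}+2\tau\lambda|h|_1 .
\end{equation}
The right-hand side is at most
$B_{\tau'}\|\delta\|_K+\tau'\lambda|\delta|_1+2\tau\lambda|h|_1$. Multiply by two
and use
\[
2\ip{X\Delta}{X\delta}_n=\|X\Delta\|_n^2+\|X\delta\|_n^2-\|Xh\|_n^2,\qquad
2B_{\tau'}\|\delta\|_K\le B_{\tau'}^2+\|\delta\|_K^2 .
\]

(ii) Write $V=\mu\tJ g+e$, so that $|e|_\infty\le\lambda'/2$. The function
\eqref{eq:h} is at least $\lambda'|b|_1-\mu|Jg|_2^2$, so it has a minimizer.
Multiplying $V=\mu\tJ h+\lambda'z$ by $h$ gives
\[
\mu|Jh|_2^2+\tfrac12\lambda'|h|_1\le\mu|Jg|_2|Jh|_2 .
\]
Hence $|Jh|_2\le|Jg|_2$ and $\lambda|h|_1\le2\lambda'|h|_1\le\mu|Jg|_2^2$.

For the last claim let $f=h-g$, so that $\mu\tJ f+\lambda'z-e=0$. We test this
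equation against the vector $(f_j|f_j|)_j$. By diagonal dominance,
\[
\sum_j(\tJ f)_jf_j|f_j|\ge
\sum_{j<k}|\tJ_{jk}|\,(|f_j|-|f_k|)(f_j^2-f_k^2)\ge0 .
\]
Therefore $\sum_j(\lambda'z_j-e_j)f_j|f_j|\le0$. If $|f_j|>|g_j|$, then $h_j$
has the sign of $f_j$, and the $j$-th term is at least $\lambda'f_j^2/2$.
Otherwise it is at least
$-3\lambda'f_j^2/2\ge\lambda'f_j^2/2-2\lambda'g_j^2$. Summing gives
$|f|_2\le2|g|_2$, so $|h|_2\le3|g|_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
By a union bound, $|V|_\infty\le\lambda/2$ with probability at least $1-\eta$.
Then $h=0$ minimizes \eqref{eq:h} for $\tau=1/2$, and \eqref{eq:key} gives
\[
\|\Delta\|_K^2+\tfrac12\lambda|\Delta|_1
\le\tfrac12\sqrt{\phi\Gamma}\,|\Delta_{\mathcal B}|_2 .
\]
So Assumption B applies to $\Delta$, and the right-hand side is at most
$\frac12\sqrt\Gamma\,\|\Delta\|_K$. This yields (i). The hypothesis of (ii) gives
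$B_{1/2}\le\frac32\lambda\sqrt{|\A|/\phi}+\sqrt\mu|J\beta^*|_2$, and we apply
Theorem~\ref{th:SI}(i).
\end{proof}

\subsection{Upper bounds on the rates}

\begin{prp}\label{pr:w}
Let $1\le w\le s$ and $T_w=s\nu^2\Lambda/w+(w-1)^2R^2$. If $T_w\le c\sigma^2$ and
$\beta^*\in\Theta(s,R)$, then each of the estimators (a) and (b) satisfies
$\mathcal L\le CT_w$ with probability at least $1-\eta$.
\end{prp}

\begin{proof}
Let $Z$ be a centered Gaussian vector with covariance at most $C\nu^2I$. We use
it both for $V$ and to check the hypothesis of Lemma~\ref{lm:design}.

{\it Estimator (a).} The entries of $PZ$ have variance at most $C\nu^2/w$. Let
$r$ be $PZ$ soft-thresholded at $\lambda/2$. For $C_0$ large, \eqref{eq:soft}
gives $\E|r|_2^2\le Cp\nu^2e^{-\Lambda}/w\le CT_w$. Also
$\E|Z|_2^2\le Cp\nu^2\le C\mu T_w$, and
\[
\ip Zd\le\tfrac12\lambda|d|_1+|r|_2|d|_2+|Z|_2|Jd|_2 .
\]
So \eqref{eq:design} holds for
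$N(d)=\lambda|d|_1+\sqrt{T_w}(|d|_2+\sqrt\mu|Jd|_2)$.

Let $b$ equal $P\beta^*$ on the intervals contained in $\A$, and zero elsewhere.
Then $Jb=0$, $b$ is supported in $\A$, and $|b-\beta^*|_2\le2(w-1)R$ by
\eqref{eq:poinc}. Thus $\|X(b-\beta^*)\|_n^2\le CT_w$ with high probability. Put
$\delta=\hb-b$ and $U=T_w+\sqrt{T_w}|\delta|_2$. Compare the criterion at $\hb$
and at $b$, using the bound on $\ip V\delta$ above and
$|b|_1-|\hb|_1\le2\sqrt s|\delta|_2-|\delta|_1$. With high probability,
\[
\|X\Delta\|_n^2+\tfrac12\mu|J\delta|_2^2+\lambda|\delta|_1\le CU .
\]
Hence $\|X\delta\|_n^2\le CU$ and $N(\delta)\le CU$. Now \eqref{eq:design} gives
$|\delta|_2\le C\sqrt U+CU/\sigma$. If $T_w/\sigma^2$ is small enough, this
implies $|\delta|_2\le C\sqrt{T_w}$, and so $\mathcal L\le CT_w$.

{\it Estimator (b).} We may assume $w\ge2$. Choose $m$ with $2^m\le w<2^{m+1}$.
By \eqref{eq:tele}, $Z=H_mZ+\sum_{k\le m}LM_ky_k$, and by \eqref{eq:var} the
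entries of $H_mZ$ have variance at most $C\nu^2/w$. Averaging $l<p$ consecutive
differences shows that $|Df|_\infty\le2|f|_\infty/l+l|Lf|_\infty$. With $l=2^k$
this gives $\|DM_k\|_{\infty\to\infty}\le C2^k$ for $k\le m$.

Soft-threshold $H_mZ$ at $\lambda/2$, and $y_k$ at $a_k=c\lambda(w/2^k)^{3/4}$.
Call the results $r'$ and $r_k$, and let $r=r'+\sum_{k\le m}LM_kr_k$. Since
$\sum_{k\le m}2^ka_k\le Cc\lambda w$, for $c$ small we have
\[
\ip Zd\le\tfrac12\lambda|d|_1+\tfrac12\lambda(w-1)|Dd|_1+|r|_2|d|_2 .
\]
For $C_0$ large, \eqref{eq:soft}, \eqref{eq:ops} and \eqref{eq:var} give
\[
(\E|r|_2^2)^{1/2}\le C\sqrt{T_w}+
C\nu\sqrt p\sum_{k\le m}2^{-k/2}e^{-\Lambda(w/2^k)^{1/2}/2}\le C\sqrt{T_w}.
\]
Moreover $\lambda(w-1)|D\beta^*|_1\le\lambda\sqrt{2s}\,(w-1)R\le CT_w$. Comparing
the criterion at $\hb$ and at $b=\beta^*$ therefore gives
$\|X\Delta\|_n^2+N(\Delta)\le CU$, where now $\delta=\Delta$ and
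$N(d)=\lambda|d|_1+\lambda(w-1)|Dd|_1+\sqrt{T_w}|d|_2$. We finish as for (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}(ii)]
The case $T_*=s^2R^2$ was treated after \eqref{eq:poinc}. Otherwise
$\nu^2\Lambda\le s^2R^2$, so $w\le s$, and $T_w\le2T_*$. Apply
Proposition~\ref{pr:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}(i)]
If $T=s^2R^2$, take $\lambda=\infty$. Otherwise $T=s\nu^2x$. If $\rho=1$, then
$\Lambda\le8x$; take $\mu=0$ and apply Proposition~\ref{pr:w} with $w=1$.

Now let $\rho<1$, $\lambda=C_0\nu\sqrt x$ and $\mu=x/\rho$, so that
$\lambda^2s=C_0^2T$ and $\mu R^2=T$. We always have
\begin{equation}\label{eq:xrho}
x\ge\log(1+\rho^{1/3})\ge\rho^{1/3}/2 .
\end{equation}
Since $T\le s^2R^2$ means $\rho\ge x/s^2$, it follows that $sx\ge1/3$. Thus
$\E\bar V^2\le C\nu^2/p\le C\nu^2x$, and $|\bar V|\le\lambda/8$ with high
probability when $C_0$ is large.

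Apply Lemma~\ref{lm:split} to $V$ and put $g=u/\mu$. Then
$|V-\mu Lg|_\infty\le\lambda/4$. We have $q=e^x-1\le e^x/\ell$, so
\[
p\rho^2\le s(e^x/\ell)^6,\qquad p\rho\le\sqrt{sn}\,(e^x/\ell)^{5/2}.
\]
Using also $1/\ell\le x$, we obtain
\begin{equation}\label{eq:g}
\E|g|_2^2\le\frac{Cs\nu^2}{\ell^3x^2}\le CT,\qquad
\mu\,\E|Dg|_2^2\le\frac{C\nu^2\sqrt{sn}}{\ell^{3/2}x}\le C\sigma\sqrt T .
\end{equation}

Let $\zeta=\sqrt T/\sigma$ and $N(d)=\lambda|d|_1+\sigma\sqrt{\zeta\mu}\,|Dd|_2$.
The same decomposition, applied to $Z\sim\mathcal N(0,\nu^2\Sigma)$, gives
$\ip Zd\le(\lambda/8+|\bar Z|)|d|_1+\mu|Dg|_2|Dd|_2$. By \eqref{eq:g},
$\nu\gamma(\{N\le1\})\le C$. So by \eqref{eq:design}, for all $d$,
\begin{align}
|d|_2&\le C\|d\|_K+C\lambda|d|_1/\sigma,\label{eq:lo}\\
\|Xd\|_n&\le C\big(|d|_2+\lambda|d|_1/\sigma+\sqrt{\zeta\mu}\,|Dd|_2\big).
\label{eq:up}
\end{align}
By \eqref{eq:lo}, there is $C_1\ge1$ with
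\[
2\lambda|d_{\A}|_1\le2C_0\sqrt T|d|_2\le C\sqrt T\|d\|_K+C_1\zeta\lambda|d|_1 .
\]
Also $\mu|\ip{D\beta^*}{Dd}|\le\sqrt T\|d\|_K$. Take $\tau'=C_1\zeta$ and
$\tau=2\tau'$, which is at most $1/2$ when $T\le c\sigma^2$. Then
$B_{\tau'}\le C\sqrt T$.

By \eqref{eq:g} and Theorem~\ref{th:SI}(ii), with high probability
\[
|h|_2\le C\sqrt T,\qquad\lambda|h|_1+\mu|Dh|_2^2\le C\sigma\sqrt T .
\]
Then $\|Xh\|_n\le C\sqrt T$ by \eqref{eq:up}, and $\tau\lambda|h|_1\le CT$.
Theorem~\ref{th:SI}(i) now gives
\[
\|X\Delta\|_n^2+\mu|D\delta|_2^2+\zeta\lambda|\delta|_1\le CT .
\]
Hence $\|\delta\|_K$ and $\lambda|\delta|_1/\sigma$ are at most $C\sqrt T$. By
\eqref{eq:lo}, $|\Delta|_2\le|\delta|_2+|h|_2\le C\sqrt T$.
\end{proof}

\subsection{Lower bounds on the rates}

For integers $2\le w\le p$ and $1\le i\le p/w$, let $\psi_i^w$ be the unit vector
proportional to $\sin^2(\pi j/w)\mathbf 1\{(i-1)w<j\le iw\}$. It has $w-1$
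non-zero entries, and $\sqrt{w/2}\le|\psi_i^w|_1\le\sqrt w$. Every linear
combination $f$ of the $\psi_i^w$ satisfies
\begin{equation}\label{eq:bump}
|f|_2/w\le|Df|_2\le C|f|_2/w,\qquad|Lf|_2\le C|f|_2/w^2 .
\end{equation}
The first inequality is \eqref{eq:poinc} on each block. The others hold because
$\sin^2$ has bounded derivatives and vanishes to second order at the ends of the
blocks. For $w\le s+1$ we put $k=\lfloor s/(w-1)\rfloor$, so that
$s/2\le kw\le2s\le p$.

\begin{proof}[Proof of Theorem~\ref{th:rate}(ii)]
{\it Step 1: the regression vector.}
Let $A^2=c_1\min\{T,\sigma^2\}$ and $w=\max\{2,\lceil CA/R\rceil\}$, with $C$ as
in \eqref{eq:bump}. Fix $c_1\le1$ so small that $w\le s+1$. Let
\[
\beta^*=Ak^{-1/2}\sum_{i\le k}\psi_i^w .
\]
Then $\beta^*\in\Theta(s,R)$, $|\beta^*|_2=A$ and $|\beta^*|_1\ge A\sqrt s/2$.
From $A^2\le s\nu^2x$ and \eqref{eq:xrho} we get $w^2\le Cx/\rho$.

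\smallskip{\it Step 2: the event.}
Let $\ell=p$ if $px\le2$, and $\ell=\lceil1/x\rceil+1$ otherwise. Then
$2\le\ell\le p$ and $x\ell\le2(1+x)$. Put $\omega=\nu/(2\sqrt\kappa)$ and
\[
\mathcal I=\{i:|\ip V{\psi_i^\ell}|\ge\omega\sqrt{1+x}\},\qquad m=|\mathcal I|,
\qquad\varphi=\sum_{i\in\mathcal I}\operatorname{sign}\ip V{\psi_i^\ell}\,\psi_i^\ell .
\]
Under G we condition on an $\varepsilon$ with
$\sigma/2\le\|\varepsilon\|_n\le2\sigma$; these have probability at least $c$. In
both cases the vector $(\ip V{\psi_i^\ell})_i$ is centered Gaussian with
covariance at least $\omega^2I$. It is thus the sum of an
$\mathcal N(0,\omega^2I)$ vector and an independent one. Shifting a centered
Gaussian variable can only increase its two-sided tails. So $m$ stochastically
dominates a binomial variable with $\lfloor p/\ell\rfloor$ trials and success
probability at least $ce^{-x}$.

The mean of this binomial is at least $c$. This is clear if $x\le1$, and
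otherwise $\ell=2$ and $e^x=1+q\le3p$. By the Paley--Zygmund inequality, with
probability at least $c$,
\begin{equation}\label{eq:m}
m\ge\max\{1,\ c(p/\ell)e^{-x}\}.
\end{equation}
On an event of probability at least $c$ we have both \eqref{eq:m} and
\begin{equation}\label{eq:event}
\|\varepsilon\|_n\le C\sigma,\qquad\|X\beta^*\|_n\le CA,\qquad
\|X\varphi\|_n\le C\sqrt m+2\ip V\varphi/\sigma .
\end{equation}
This follows from Markov's inequality, and only the last bound under G needs a
comment. Let $\Pi$ be the projection orthogonal to $\varepsilon$. Then
$\|X\varphi\|_n\le\|\Pi X\varphi\|_n+\ip V\varphi/\|\varepsilon\|_n$. Given
$\varepsilon$, the matrix $\Pi X$ is independent of $V$, so
$\E[\|\Pi X\varphi\|_n^2\mid\varepsilon,V]\le\kappa m$.

All these conditions are invariant under $\varepsilon\mapsto-\varepsilon$. Losing
at most half of the probability, we may also require $\ip V{\beta^*}\le0$. We
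work on the resulting event. Suppose that some solution of \eqref{eq:est}
satisfies
\begin{equation}\label{eq:contra}
\|X\Delta\|_n\le\theta A,\qquad|\Delta|_2\le\theta A .
\end{equation}
We show that this is impossible for a small constant $\theta$. The constants
below do not depend on $\theta$.

\smallskip{\it Step 3: the tuning parameters are small.}
Multiplying \eqref{eq:kkt} by $\beta^*$ gives
\[
\mu\ip{L\beta^*}{\hb}+\lambda\ip{\hat z}{\beta^*}\le C\theta A^2 .
\]
By \eqref{eq:bump}, $\ip{L\beta^*}{\hb}\ge(1-C\theta)A^2/w^2$. For $j\in\A$,
either $\hat z_j=1$ or $\beta_j^*\le|\Delta_j|$. Hence
$\ip{\hat z}{\beta^*}\ge|\beta^*|_1-2|\Delta_{\A}|_1\ge(1/2-2\theta)A\sqrt s$.
Therefore
\begin{equation}\label{eq:small}
\mu\le C\theta w^2,\qquad\lambda\le C\theta A/\sqrt s\le C\theta\nu\sqrt x .
\end{equation}
Multiplying \eqref{eq:kkt} by $\hb$ gives
\begin{equation}\label{eq:pen}
\mu|D\hb|_2^2+\lambda|\hb|_1
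=\ip V{\beta^*}+\ip\varepsilon{X\Delta}_n-\ip{X\Delta}{X\hb}_n\le C\theta A\sigma .
\end{equation}
This last bound uses only the first half of \eqref{eq:contra}.

\smallskip{\it Step 4: the noise gets through.}
Multiplying \eqref{eq:kkt} by $\varphi$ gives
\[
\ip V\varphi\le\theta A\|X\varphi\|_n+\lambda m\sqrt\ell+\mu\ip{L\varphi}{\hb}.
\]
We have $\ip V\varphi\ge m\omega\sqrt{1+x}$, while
$\lambda\sqrt\ell\le C\theta\nu\sqrt{1+x}$ by \eqref{eq:small}. With
\eqref{eq:event} and $A\le\sigma$, for small $\theta$ we get
\[
c\nu m\le C\theta A\sqrt m+\mu\ip{L\varphi}{\hb}.
\]
Let $W=1+w^2/\ell^2$. We bound $\ip{L\varphi}{\hb}$ both by
$|L\varphi|_2|\hb|_2$ and by $|D\varphi|_2|D\hb|_2$. By \eqref{eq:bump},
\eqref{eq:small} and \eqref{eq:pen},
\[
\mu\ip{L\varphi}{\hb}\le C\theta\sqrt m\,\min\{WA,\sqrt{WA\sigma}\}.
\]
This minimum is at least $A$. Since $A^2\le s\nu^2x$, we conclude that
\begin{equation}\label{eq:final}
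m\le C\theta^2\min\{W^2sx,\ W\sqrt{snx}\}.
\end{equation}

If $px\le2$, then $W\le2$, and \eqref{eq:final} gives $m\le C\theta^2$. This
contradicts \eqref{eq:m}.

If $px>2$, put $\bar x=\min\{1,x\}$. Then $\ell\asymp1/\bar x$ and
$q\ge c\bar xe^x$. By \eqref{eq:xrho} and Step~1, $W\le Cx\bar x^2/\rho$. One of
the two terms defining $q$ is at least $q/2$. If it is the first, then
$s/\rho^2\le Cpq^{-6}$, and
\[
W^2sx\le Cp\,x^3\bar x^{-2}e^{-6x}\le Cp\bar xe^{-x}.
\]
If it is the second, then $\sqrt{sn}/\rho\le Cpq^{-5/2}$, and
\[
W\sqrt{snx}\le Cp\,x^{3/2}\bar x^{-1/2}e^{-5x/2}\le Cp\bar xe^{-x}.
\]
In both cases $m\le C\theta^2(p/\ell)e^{-x}$, which again contradicts
\eqref{eq:m}. So \eqref{eq:contra} fails for a constant $\theta$, and
$\mathcal L\ge\theta^2A^2$.

\smallskip{\it Step 5: the prediction error alone.}
Under F we have $\mathcal L\le(1+\kappa)\|X\Delta\|_n^2$, so assume G. Let $a$ and
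$a'$ range over the powers of two in $[p^{-2},4p]$, and put
\[
\mathcal S=\{d:|d|_2\le1,\ |d|_1\le a,\ |Dd|_2\le a'\},\qquad
\gamma=\gamma(\mathcal S),\qquad t=C\sqrt{\log\log(4p)} .
\]
There are at most $C\log^2(4p)$ such sets. We apply Gaussian concentration given
$\varepsilon$, Lemma~\ref{lm:design} and a union bound. Losing at most half of
the probability of our event, we may assume that for all of these sets
\begin{align}
\sup_{d\in\mathcal S}\ip Vd&\ge\|\varepsilon\|_n(\gamma-Ct)/\sqrt n,\label{eq:s1}\\
\big|\|Xd\|_n-|\Sigma^{1/2}d|_2\big|&\le C(\gamma+t)/\sqrt n
\quad\text{for }d\in\mathcal S+[-1,1]\beta^*/A .\label{eq:s2}
\end{align}
Suppose $\|X\Delta\|_n\le\theta'A$, and let $r=\max\{A,|\hb|_2\}$. Choose the
smallest $a$ and $a'$ for which $\hb/r\in\mathcal S$. We claim that, for small
$\theta'$ and $t\le\sqrt n$,
\begin{equation}\label{eq:claim}
\gamma/\sqrt n\le C(\theta'+t/\sqrt n).
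\end{equation}
If $a$ or $a'$ is the least value of the grid, then $\mathcal S$ lies within
distance $2/p$ of the line spanned by $\mathbf 1$, by \eqref{eq:poinc}. Then
$\gamma\le C$, and the claim holds. Otherwise $a\le2|\hb|_1/r$ and
$a'\le2|D\hb|_2/r$. For $d\in\mathcal S$, \eqref{eq:kkt}, \eqref{eq:pen} and
\eqref{eq:s2} give
\[
\ip Vd\le\theta'A\|Xd\|_n+\frac2r\big(\mu|D\hb|_2^2+\lambda|\hb|_1\big)
\le C\theta'\sigma(1+\gamma/\sqrt n).
\]
With \eqref{eq:s1} and $\|\varepsilon\|_n\ge\sigma/2$, this proves
\eqref{eq:claim}.

Finally apply \eqref{eq:s2} to $\Delta/r$, and use $r\le A+|\Delta|_2$:
\[
|\Delta|_2\le C(\theta'+t/\sqrt n)(A+|\Delta|_2).
\]
If $\theta'$ is a small constant and $n\ge C\log\log(4p)$ with $C$ large, this
implies \eqref{eq:contra}, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}(i)]
Let $w$ be the integer in $[2,s+1]$ nearest to $(s\nu^2\Lambda/R^2)^{1/3}$, and
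let $A^2=c\min\{k\nu^2\Lambda,w^2R^2\}$. Then $A^2\asymp T_*$. Form $k$ disjoint
groups of $a=\lfloor p/(kw)\rfloor$ bumps $\psi_i^w$, and note that
$\log(2a)\ge c\Lambda$. Choosing one bump and one sign in each group defines a
word of length $k$ on $2a$ letters. To this word we associate the vector
$Ak^{-1/2}\sum\pm\psi_i^w$, which lies in $\Theta(s,R)$ by \eqref{eq:bump}.

The Gilbert--Varshamov bound provides $m\ge(2a)^{k/4}$ words at mutual Hamming
distance at least $k/8$. In particular $m\ge2$. The corresponding vectors and the
origin are at mutual distance at least $A/2$. Under F or G, the Kullback--Leibler
divergence of each from the origin is at most
$\kappa A^2/(2\nu^2)\le(\log m)/16$, when $c$ is small. Under these two
conditions, \cite[Theorem~2.5]{Tsy} states that every estimator is at distance at
least $A/4$ from one of the $m+1$ parameters, with probability under that
parameter at least
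\[
\frac{\sqrt m}{1+\sqrt m}\Big(\frac78-\frac1{\sqrt{8\log m}}\Big)\ge\frac14 .
\qedhere
\]
\end{proof}

\end{document}
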